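# A short counting proof of the cell-probe lower bound for incremental reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Yu proved that reachability in $n$-node directed acyclic graphs under edge insertions requires expected query time $t_q=\Omega(\lg^{3/2}n/\lg^2(t_uw))$. Here $t_u$ is the worst-case update time and $w=\Omega(\lg n)$ is the cell size. Ko recently raised the exponent $3/2$ to $2$ by an information-theoretic analysis of a communication game. We give a self-contained proof of the stronger bound in about two pages. It uses only counting, the union bound, and one application of Markov's inequality.

## 1. Introduction

In *incremental reachability*, a directed graph on $n$ nodes starts with no edges. An update inserts an edge, and a query asks whether one given node can reach another.

### Previous results

Larsen and Yu [LY23, Theorem 1] proved the first super-logarithmic cell-probe lower bound for a natural graph problem. For incremental reachability in directed acyclic graphs (DAGs), with $w=\Omega(\lg n)$, they showed

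$$t_q=\Omega\!\left(\frac{\lg^{3/2}n}{\lg^2(t_uw)}\right).\tag{LY}$$

Their proof uses butterfly graphs, a one-way communication game, the Peak-to-Average Lemma of Larsen, Weinstein and Yu [LWY20], and a moment estimate for batches of queries.

The best known bound is due to Ko [Ko26b], building on [Ko26a]. It is $t_q=\Omega((\lg n/\lg(t_uw))^2)$, stated for $w=\Theta(\lg n)$, and it holds on DAGs of depth two. Ko then extended it to amortized update time and bounded error [Ko26c].

Ko's argument is the simplest previous one that we know. It turns the data structure into a protocol for a three-player "2.5-round" game. It then conditions on acceptance, shows that the players' inputs keep high entropy and small mutual information, and passes to the product of their marginals. A corruption bound for set disjointness gives the contradiction.

### What is new

We give an elementary proof of the following theorem.

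**Theorem.** *Let $n\ge2$ and $t_u,w\ge1$ be integers. Consider any deterministic or zero-error randomized data structure for incremental reachability in $n$-node DAGs, with $w$-bit cells, worst-case update time $t_u$ and expected query time $t_q$. Then*

$$t_q\ \ge\ \frac1{288}\left(\frac{\lg n}{\lg\big(6\,t_uw\lceil\lg n\rceil\big)}\right)^{2}.$$

For $w=\Omega(\lg n)$ the denominator is $O(\lg(t_uw))$, so $t_q=\Omega(\lg^2n/\lg^2(t_uw))$. This implies (LY) over its whole range of parameters, with a factor $\sqrt{\lg n}$ to spare.

The exponent $2$ is Ko's; our contribution is the proof. It needs no communication game, entropy, concentration inequality or corruption bound, and it invokes no outside result.

The new step is to extract a *vertex labeling* from the data structure. We start from a bipartite graph and show that fast queries would let us label its vertices with small sets of memory addresses. Many pairs of vertices would get disjoint labels, and all those pairs would be non-edges. A random graph has no such labeling, because there are too few labelings. Section 4 credits the ideas taken from earlier work.

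## 2. Model and parameters

We use the cell-probe model [Yao81] as in [LY23]. The memory has $2^w$ cells of $w$ bits each. An update probes, and hence writes, at most $t_u$ cells. A query is a decision tree that adaptively probes cells and then answers. A randomized data structure must always answer correctly, and $t_q$ bounds the expected number of probes of a query. Logarithms are base two.

Set

$$B=6\,t_uw\lceil\lg n\rceil,\qquad d=\left\lfloor\frac{\lg n}{6\lg B}\right\rfloor,\qquad L=B^d,\qquad N=16L^5 .$$

We always have $t_q\ge1$, since a query that probes nothing cannot notice an insertion. This proves the theorem when $d=0$.

So assume $d\ge1$. Then $d\ge \lg n/(12\lg B)$, and **it suffices to prove $t_q\ge d^2/2$.**

Since $n\ge L^6\ge 6^6$, we have $B\ge6\lg n\ge33$. We will use four inequalities:

1. $2N+1\le n$, because $2N+1\le33L^5\le L^6$.
2. $6\,d\,t_uw\le B\le L$, because $1\le d\le\lg n$.
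3. $2^{B/2}\ge L^2$, because $2^{B/2}\ge n$.
4. $8d^2\le L$, because $8d^2\le8^d$.

## 3. The proof

### 3.1 A graph whose non-edges have no short description

Let $Q$ and $V$ be disjoint sets of $N$ nodes each. A *labeling* assigns a set $A_q$ to some of the nodes $q\in Q$, and a set $W_v$ to some of the nodes $v\in V$. Each set consists of at most $s:=t_uL$ memory addresses. The labeling *separates* the pair $(q,v)$ if both nodes are labeled and $A_q\cap W_v=\emptyset$.

**Lemma 1.** *There is a set $E\subseteq Q\times V$ with $|E|\le N^2/(4L)$ and the following property. Any labeling that separates no pair of $E$ separates fewer than $N^2/(2L^2)$ pairs in total.*

*Proof.* Put each pair in $E$ independently with probability $1/(8L)$. By Markov's inequality, the size bound fails with probability at most $1/2$.

A node has no label, the empty label, or a label that can be listed as $s$ addresses with repetitions allowed. This gives at most $2^{sw}+2\le2^{2sw}$ options per node. By (2) we have $4sw\le L^2$, so there are at most $2^{4swN}\le2^{L^2N}$ labelings.

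Fix a labeling that separates at least $N^2/(2L^2)$ pairs. The probability that none of these pairs lies in $E$ is at most

$$\exp\!\left(-\frac1{8L}\cdot\frac{N^2}{2L^2}\right)=e^{-L^2N}.$$

By the union bound, the property fails with probability at most $(2/e)^{L^2N}<1/2$. Hence some $E$ meets both requirements. ∎

### 3.2 The hard operations

Fix such a set $E$ and one more node $z$. By (1), there are enough nodes. Perform the following operations.

- Insert the edge $q\to v$ for every $(q,v)\in E$, in a fixed order.
- Perform $L$ *steps*, numbered downwards as $L,L-1,\dots,1$. Step $j$ picks an independent uniform $x_j\in V$ and inserts $x_j\to z$. If that edge is already present, the step does nothing.
- Pick an independent uniform $q\in Q$ and ask whether $q$ reaches $z$. We call this "query $q$".

The graph is always acyclic. The answer is *yes* exactly when $(q,x_j)\in E$ for some $j$. Therefore

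$$\Pr[\text{yes}]\le L\cdot|E|/N^2\le1/4.\tag{5}$$

If the data structure is randomized, fix in advance the coins for the initial insertions, for each step, and for the query. There are finitely many inputs, so almost every choice of coins gives a deterministic data structure that is correct on all of them. From now on, probabilities are over $x=(x_L,\dots,x_1)$ and $q$ only.

### 3.3 Every fast "no" fits one of a few patterns

At query time, the *age* of a cell is the number of the last step that wrote it, or $\infty$ if no step wrote it. Recently written cells have small age.

For $k\in\{B,B^2,\dots,B^d\}$, split $\{1,\dots,k\}$ into $B$ consecutive *blocks* of length $k/B$. A *pattern* is a pair $(k,J)$, where $J$ is the union of $d$ of these blocks. There are at most $d\cdot B^d=dL$ patterns.

Given $x$, we say that query $q$ *fits* the pattern $(k,J)$ if

- it answers *no* after fewer than $d^2$ probes, and
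- it probes no cell whose age lies in $\{1,\dots,k\}\setminus J$.

**Lemma 2.** *A query that answers no after fewer than $d^2$ probes fits some pattern.*

*Proof.* The $d$ intervals $(k/B,\,k]$, for $k=B,\dots,B^d$, are disjoint. So for some $k$, at most $d-1$ probed cells have age in $(k/B,\,k]$. These ages lie in at most $d-1$ blocks. All ages up to $k/B$ lie in the first block. Let $J$ be a union of $d$ blocks that includes all these blocks. ∎

### 3.4 Every pattern is unlikely

**Lemma 3.** *For each pattern $(k,J)$, the query fits $(k,J)$ with probability at most $2/L^2$.*

*Proof.* Condition on any values of $x_L,\dots,x_{k+1}$. This fixes the memory $M$ just before step $k$. The remaining choices $y=(x_k,\dots,x_1)$ are uniform in $V^k$. Let $M_y$ be the final memory that they produce.

Call $y$ *easy* if, after $y$, at least $N/L^2$ of the $N$ queries fit $(k,J)$. We will show that

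$$\Pr[y\text{ is easy}]\le2^{-k/2}.\tag{6}$$

The probability of fitting is then at most $2^{-k/2}+1/L^2$. This is at most $2/L^2$, by (3) and $k\ge B$.

**Patches.** The *patch* of $y$ is the set of pairs (address, final content) of the cells whose age lies in $J$. There are at most $t_u|J|=t_udk/B$ such cells. So a patch can be written as a list of $t_udk/B$ entries, each a pair or a blank. By (2), the number of possible patches is at most

$$(2^{2w}+1)^{t_udk/B}\le2^{3wt_udk/B}\le2^{k/2}.$$

For a patch $P$, let $V_P\subseteq V$ be the set of nodes that occur in at least one easy $y$ with patch $P$. We claim that

$$|V_P|<N/2.\tag{7}$$

Every easy $y$ with patch $P$ lies in $(V_P)^k$. So (7) implies that there are at most $2^{k/2}(N/2)^k=2^{-k/2}N^k$ easy sequences, which is (6). It remains to prove (7).

**The patched memory.** Fix $P$, and let $M^*$ be $M$ overwritten with the contents listed in $P$. For any $y$ with patch $P$, let $W(y)$ be the set of cells whose age after $y$ lies in $\{1,\dots,k\}\setminus J$.

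The memories $M_y$ and $M^*$ agree outside $W(y)$. Indeed, a cell with age in $J$ holds in both the content listed in $P$. A cell with age greater than $k$ is not listed in $P$, and holds in both its content from $M$. Following a decision tree one probe at a time, we obtain:

> $(*)$ If a query avoids $W(y)$ when run on one of $M_y$ and $M^*$, then it makes the same probes and gives the same answer on the other.

**The labeling.** Label nodes as follows.

- For each $q\in Q$, run query $q$ on $M^*$. If it answers *no* after fewer than $d^2$ probes, let $A_q$ be the set of cells it probed.
- For each $v\in V_P$, choose an easy sequence $y^v$ that has patch $P$ and contains $v$. Let $W_v=W(y^v)$.

All other nodes are unlabeled. The labels are small enough, since $|A_q|<d^2\le s$ by (4), and $|W_v|\le t_uk\le s$.

*No pair of $E$ is separated.* Suppose that $(q,v)$ is separated. On $M^*$, query $q$ avoids $W(y^v)$ and answers *no*. By $(*)$, it also answers *no* on $M_{y^v}$. That memory comes from a real execution, in which the edge $v\to z$ was inserted. The answer there is correct, so $(q,v)\notin E$.

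*At least $|V_P|\cdot N/L^2$ pairs are separated.* Let $v\in V_P$. Since $y^v$ is easy, at least $N/L^2$ queries $q$ fit the pattern after $y^v$. On $M_{y^v}$, each of them avoids $W_v$ and answers *no* after fewer than $d^2$ probes. By $(*)$, it does the same on $M^*$. So $q$ is labeled and $A_q\cap W_v=\emptyset$.

Lemma 1 now gives $|V_P|\cdot N/L^2<N^2/(2L^2)$, which is (7). ∎

### 3.5 Proof of the theorem

By Lemmas 2 and 3, a union bound over the patterns, and (4),

$$\Pr[\text{the query answers no after fewer than }d^2\text{ probes}]\ \le\ dL\cdot\frac2{L^2}\ \le\ \frac14 .$$

By (5), the query answers *yes* with probability at most $1/4$. So with probability at least $1/2$ it makes at least $d^2$ probes.

This holds for almost every choice of coins. Averaging over the coins gives $t_q\ge d^2/2$, as required. ∎

## 4. Credit and comparison

**Ideas taken from earlier work.**

- The three-layer graph $Q\to V\to z$ is Pătraşcu's reduction from his multiphase problem [Păt10], also used in [Ko26b].
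- Geometric age intervals are the chronogram method of Fredman and Saks [FS89].
- Keeping a small part of the cells from one interval is cell sampling [Sie04, PTW10], which Larsen [Lar12] combined with the chronogram.
- The test $A_q\cap W_v=\emptyset$ plays the role of Ko's verification round [Ko26a], in which a simulated query is checked against the cells actually written. Using only verified *no* answers is from [Ko26b].
- Bounding a family of sets through the size of its union is a familiar step in lower bounds for disjointness, as in [MNSW98].
- Lemma 1 is a counting argument of the kind that is standard for set representations of random graphs; see, for example, [FK17].

**Why the proof is shorter.** Three choices remove the machinery of the earlier proofs.

First, we keep one witness execution $y^v$ per node $v$, and we draw conclusions only about that node. This loses a factor polynomial in $L$, which $N=16L^5$ absorbs. In return, no conditional distribution of the inputs has to be analyzed. The union bound of Lemma 1 and the count after (7) replace the entropy estimates, the passage to a product distribution, and the corruption bound.

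Second, we keep whole blocks of steps rather than randomly sampled cells. A patch is then always small, so no tail bound is needed. The chronogram and cell sampling merge into one pigeonhole argument, Lemma 2.

Third, Lemma 1 does not mention the data structure. One graph, chosen in advance, serves all age intervals and all data structures with the given parameters. In particular, the bound holds even if $E$ is hard-wired into the update and query algorithms.

**Scope.** Like (LY), our theorem concerns zero-error data structures with worst-case update time. We do not reprove the amortized and bounded-error extensions of [Ko26c].
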